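\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\title{\textbf{On Duality and the Split Property in Curved Spacetime}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }
 \ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vn}{\mathbin{\overline{\otimes}}}

\begin{document}
\maketitle

\begin{abstract}
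We derive the split property from Haag duality in locally covariant quantum
field theory in three or more spacetime dimensions. Consider a causal theory
with the time-slice axiom and a locally quasi-equivalent state space. Suppose
that the state space contains a Haag dual Minkowski vacuum, and a state on a
spatially spherical universe which is Haag dual for a single ball, such as a
de Sitter vacuum. Then all states of the state space, in all spacetimes, have
the split property for nested diamonds, and the inner and outer regularisations
of the diamond algebras are hyperfinite. We assume no nuclearity condition, no
stress-energy tensor and no continuous dependence on the metric. The proof
combines spacetime deformation with a zero-one law for vacuum correlations.
\end{abstract}

\section{Introduction}

The split property says that a type I factor can be inserted between the von
Neumann algebras of two regions when one lies well inside the other. Physically
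it complements the Reeh-Schlieder property. Although the vacuum is correlated
over all distances, an experimenter who controls the larger region can remove
these correlations and prepare any normal state of the smaller one
(\cite{Werner}). The property also underlies the classification of local
algebras (\cite{BDF}) and the local implementation of symmetries (\cite{BDL}).

The usual axioms in Minkowski spacetime do not imply the split property, even
if Haag duality is included. It has been proved for free fields
(\cite{Buchholz1,Verch1}) and derived from nuclearity conditions
(\cite{BW,BDF}), which are quantitative bounds on the number of local degrees
of freedom. In curved spacetime, Sanders \cite{Sanders} used spacetime
deformation to transport a weak form of the Reeh-Schlieder property. He deduced
that local algebras are not finite and noted that the argument leaves their type
undetermined. Fewster \cite{Fewster} showed that the split property can be
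transported too, and that it follows from suitable distal versions of itself.
There some form of splitting, or of nuclearity, is an input. Morinelli, Tanimoto
and Weiner \cite{MTW} obtained the split property from covariance itself for
diffeomorphism covariant nets on the circle, by an argument based on the
Virasoro algebra.

Here we prove that in dimension $d\ge3$ no bound on the degrees of freedom needs
to be postulated. We use the axioms of \cite{Sanders}: causality, the time-slice
axiom and local quasi-equivalence. We add that there is a Haag dual vacuum in
Minkowski spacetime, and a state on one spatially spherical spacetime which is
Haag dual for one ball. For a de Sitter vacuum the latter duality is automatic.
The conclusion, theorem \ref{main}, is the split property for nested diamonds
in every spacetime and every state of the state space.

The main new ingredient is a zero-one law. Restrict the vacuum to two double
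cones of fixed size at a distance $\ell$. If two large values of $\ell$ can be
told apart with a small bias, then they can be told apart almost with certainty
using larger double cones, by repeating the measurement in many places.
Spacetime deformation compresses the larger double cones into the original
ones, and duality lets us do so while hardly disturbing the state. Hence two
such restrictions are either very close or almost orthogonal. Since they vary
slowly with $\ell$, they stay close to each other as $\ell\to\infty$, and
therefore close to a product state.

Section \ref{framework} fixes the framework, which is that of \cite{BFV}, and
states our assumptions. In section \ref{deformation} we develop the deformation
arguments and obtain local unitaries which translate and compress local
algebras. The zero-one law is proved in section \ref{zeroone} and the main
theorem in section \ref{split}. Section \ref{free} compares the assumptions
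with the free scalar field, and we finish with some conclusions.

\section{Locally covariant quantum field theory}\label{framework}

Fix $d=n+1\ge3$. A \emph{spacetime} is a connected, oriented, time-oriented,
globally hyperbolic Lorentzian manifold of dimension $d$. A \emph{morphism} is
an isometric embedding which preserves both orientations and has a causally
convex image. As in \cite{Sanders}, a \emph{cc-region} is a non-empty, open,
connected, causally convex subset, and it is \emph{bounded} if its closure is
compact. We write $D(\cdot)$ for the Cauchy development and
$O^\perp:=M\setminus\overline{J(O)}$.

\begin{definition}
A \emph{locally covariant quantum field theory} $\mathbf{A}$ is a functor
$M\mapsto\A_M$, $\psi\mapsto\alpha_\psi$ from spacetimes to unital
$C^*$-algebras with injective unital $^*$-homomorphisms. A \emph{state space}
$\mathbf{S}$ assigns to each $M$ a convex set $S_M$ of states on $\A_M$, closed
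under the operations $\omega\mapsto\omega(A^*\cdot A)/\omega(A^*A)$, such that
$\alpha_\psi^*S_{M'}\subset S_M$ for each morphism $\psi:M\to M'$.
\end{definition}
For a cc-region $O\subset M$ we regard $\A_O$ as a subalgebra of $\A_M$. The
GNS-triple of a state $\omega$ is $(\pi_\omega,\Hi_\omega,\Omega_\omega)$.

\begin{definition}\label{axioms}
The theory is \emph{causal} if $\A_{O_1}$ and $\A_{O_2}$ commute whenever
$O_1\subset O_2^\perp$. The \emph{time-slice axiom} holds if $\alpha_\psi$ is
onto and $\alpha_\psi^*S_{M'}=S_M$ whenever the image of $\psi:M\to M'$ contains
a Cauchy surface. The state space is \emph{locally quasi-equivalent} if
$\pi_\omega$ and $\pi_{\omega'}$ are quasi-equivalent on $\A_O$ for all
$\omega,\omega'\in S_M$ and all bounded cc-regions $O\subset M$.
\end{definition}
These three properties are assumed from here until the end of section
\ref{split}. If $M$ has a compact Cauchy surface, a bounded cc-region around it
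already carries the whole algebra. All states in $S_M$ are then
quasi-equivalent on all of $\A_M$. We also need to compare different
spacetimes.

\begin{lemma}\label{normal}
Let $\psi_i:G\to M_i$ be morphisms and $\omega_i\in S_{M_i}$, $i=1,2$. For each
bounded cc-region $O$ of $G$ the representations
$\pi_{\omega_i}\circ\alpha_{\psi_i}$ are quasi-equivalent on $\A_O$.
\end{lemma}
\begin{proof*}
The unit vectors in $\pi_{\omega_i}(\A_{M_i})\Omega_{\omega_i}$ define states in
$S_{M_i}$. The cyclic subrepresentations of $\A_G$ which they generate are
therefore GNS-representations of states in $S_G$, and on $\A_O$ these all belong
to one quasi-equivalence class. These vectors are dense in the unit sphere, so
$\pi_{\omega_i}\circ\alpha_{\psi_i}$ belongs to the same class.
\end{proof*}

All Cauchy surfaces will be smooth and spacelike. If $U$ is a non-empty
connected open subset of a Cauchy surface $\Sigma$, then $D(U)$ is a cc-region
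and we set
\[
\A(U):=\A_{D(U)},\qquad \R_\omega(U):=\pi_\omega(\A(U))''.
\]
By the time-slice axiom, $\A(U)$ is also the algebra of any cc-region which has
$U$ as a Cauchy surface. We write $U\Subset V$ if $\overline U$ is a compact
subset of $V$, and $U^c:=\Sigma\setminus\overline U$.

Let $B_r\subset\mathbb{R}^n$ be the open ball of radius $r$ around $0$. A
\emph{ball} in $\Sigma$ is the image of $B_1$ under a smooth embedding
$\mathbb{R}^n\to\Sigma$, and its Cauchy development is a \emph{diamond}. A
spacetime is \emph{spherical} if its Cauchy surfaces are diffeomorphic to
$\mathbb{S}^n=\mathbb{R}^n\cup\{\infty\}$. By the disc theorem (\cite{Palais})
any two balls in $\mathbb{S}^n$ are related by an orientation preserving
diffeomorphism. In particular $B^c$ is a ball whenever $B\subset\mathbb{S}^n$ is.

In Minkowski spacetime $M_0$ we regard $B_r$ as a subset of the surface $t=0$.
Given $\omega_0\in S_{M_0}$ we abbreviate
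\[
\N_r:=\R_{\omega_0}(B_r).
\]

\begin{definition}\label{dual}
A state $\omega_0\in S_{M_0}$ is a \emph{Haag dual vacuum} if:
\begin{enumerate}
\item it is translation invariant, the resulting unitary representation
$\U(t,x)$ is strongly continuous with spectrum in the closed forward light cone,
and its invariant vectors are the multiples of $\Omega_{\omega_0}$,
\item it has the Reeh-Schlieder property, i.e. $\Omega_{\omega_0}$ is cyclic
for the algebra of every double cone,
\item for each $r>0$, an operator which commutes with $\pi_{\omega_0}(\A_O)$ for
all bounded cc-regions $O\subset D(B_r)^\perp$ belongs to $\N_r$.
\end{enumerate}
A state $\omega_1\in S_{M_1}$ on a spherical spacetime $M_1$ is \emph{Haag dual
for a ball} $B$ in one of its Cauchy surfaces if
$\R_{\omega_1}(B)'=\R_{\omega_1}(B^c)$.
\end{definition}

The last condition follows from the Gibbons-Hawking effect, as observed in
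\cite{BB}, proposition 6.1. We recall the argument.

\begin{lemma}\label{desitter}
Let $B$ be an open hemisphere of the minimal Cauchy sphere of de Sitter
spacetime. Let $\omega_1$ be invariant under the boosts preserving the static
patch $D(B)$ and a KMS-state for them on $\R_{\omega_1}(B)$. If
$\Omega_{\omega_1}$ is cyclic for $\R_{\omega_1}(B)$ and $\R_{\omega_1}(B^c)$,
then $\omega_1$ is Haag dual for $B$.
\end{lemma}
\begin{proof*}
Up to a rescaling of the parameter the boosts give the modular group of
$\R_{\omega_1}(B)$, and hence that of its commutant. The subalgebra
$\R_{\omega_1}(B^c)$ of the commutant is invariant under this group and has
$\Omega_{\omega_1}$ as a cyclic vector. It is therefore the whole commutant
(\cite{KR}, theorem 9.2.36).
\end{proof*}
We call such a state a \emph{de Sitter vacuum}. Finally we define the property
that we wish to prove.

\begin{definition}
A state $\omega\in S_M$ has the \emph{split property} if for every ball $V$ in a
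Cauchy surface of $M$ and every non-empty connected open $U\Subset V$ there is a
type I factor $\F$ with $\R_\omega(U)\subset\F\subset\R_\omega(V)$.
\end{definition}

\section{Spacetime deformation}\label{deformation}

The deformation technique goes back to \cite{FNW} and was brought into the
present framework in \cite{Verch3,Sanders}. Its use for changing the size of a
region is taken from \cite{Fewster}. We need a version which also records that
nothing happens where the two metrics agree. For compact Cauchy surfaces the
proof is short.

\begin{proposition}\label{deform}
Let $M,M'$ have compact Cauchy surfaces $\Sigma,\Sigma'$ and let
$f:\Sigma\to\Sigma'$ be an orientation preserving diffeomorphism. For small
$\tau>0$ there are $^*$-isomorphisms $\alpha_\tau:\A_M\to\A_{M'}$ with
$\alpha_\tau^*S_{M'}=S_M$ and the following properties. Given connected open sets
$U\subset\Sigma$ and $V\subset\Sigma'$, for all sufficiently small $\tau$:
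\begin{enumerate}
\item $\alpha_\tau(\A(U))\subset\A(V)$ if $f(U)\Subset V$, and
$\A(V)\subset\alpha_\tau(\A(U))$ if $V\Subset f(U)$,
\item if $M=\mathbb{R}\times\Sigma$ and $M'=\mathbb{R}\times\Sigma'$ are
ultrastatic and $f$ is isometric near $\overline U$, then $\alpha_\tau$ agrees on
$\A(U)$ with the map induced by $\id\times f:D(U)\to D(f(U))$.
\end{enumerate}
\end{proposition}
\begin{proof*}
Identify $\Sigma'$ with $\Sigma$ by $f$. In Gaussian normal coordinates the two
metrics are $dt^2-h_t$ and $dt^2-h'_t$ on a slab
$(-\epsilon,\epsilon)\times\Sigma$. For any metric of this form, compactness of
$\Sigma$ implies that each level set of $t$ is a Cauchy surface of the slab. The
slab is causally convex in $M$ and in $M'$, because an inextendible causal curve
crosses $\Sigma$ on each visit and can do so only once. By the time-slice axiom
we may replace $M$ and $M'$ by these slabs.

Choose a smooth $\chi:\mathbb{R}\to[0,1]$ which is $0$ on $(-\infty,-1]$ and $1$
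on $[1,\infty)$. For $\tau<\epsilon/4$ let $M_\tau$ be the slab with the metric
\[
dt^2-(1-\chi(t/\tau))\,h_t-\chi(t/\tau)\,h'_t .
\]
The cc-region $M_-:=\{t<-\tau\}$ is common to $M$ and $M_\tau$, and
$M_+:=\{t>\tau\}$ is common to $M_\tau$ and $M'$. The time-slice axiom gives
isomorphisms $\gamma_-:\A_M\to\A_{M_\tau}$ and $\gamma_+:\A_{M_\tau}\to\A_{M'}$
which identify the two copies of $\A_{M_-}$ and of $\A_{M_+}$ respectively, and
which preserve the state spaces. We set $\alpha_\tau:=\gamma_+\circ\gamma_-$.

For $|t|\le\epsilon/2$ the causal curves of all three metrics have $h_0$-speed
at most some $c$, independent of $\tau$. If $U_k$ is the open
$5kc\tau$-neighbourhood of $U$, then
\begin{align*}
\{0\}\times U&\subset D_M(\{-2\tau\}\times U_1),\\
\{-2\tau\}\times U_1&\subset D_{M_\tau}(\{2\tau\}\times U_2),\\
\{2\tau\}\times U_2&\subset D_{M'}(\{0\}\times U_3).
\end{align*}
The algebra of $\{-2\tau\}\times U_1$ can be computed in $M_-$, so $\gamma_-$
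maps its copy in $\A_M$ onto its copy in $\A_{M_\tau}$. The same applies to
$\{2\tau\}\times U_2$ and $\gamma_+$. Hence
$\alpha_\tau(\A(U))\subset\A(U_3)$, and $U_3\subset V$ for small $\tau$ if
$U\Subset V$. Reading the argument backwards in time gives the corresponding
statement for $\alpha_\tau^{-1}$. This proves the first item.

For the second, let $G$ be a connected open neighbourhood of $\overline U$ on
which the two spatial metrics agree. The three spacetime metrics agree on
$(-\epsilon,\epsilon)\times G$, and for each of them the Cauchy development of
$\{0\}\times G$ is
\[
Q=\{(t,x):\ x\in G,\ |t|<\min(\epsilon,\mathrm{dist}(x,\Sigma\setminus G))\}.
\]
For small $\tau$ both sets $\{\pm2\tau\}\times U_1$ lie in $Q$. An element
$A\in\A_Q$ of the algebra of $\{0\}\times U$ belongs to the algebra of each of
these two sets. It is thus localised in a cc-region inside $Q\cap M_-$, and also
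in one inside $Q\cap M_+$. By functoriality $\gamma_-$ sends its image in $\A_M$
to its image in $\A_{M_\tau}$, and $\gamma_+$ sends the latter to its image in
$\A_{M'}$.
\end{proof*}
In particular, if $\mathbf{S}$ is non-empty on one spherical spacetime, it is
non-empty on all of them. This lets us compare diamonds in arbitrary spacetimes.

\begin{proposition}\label{transport}
Assume that $\mathbf{S}$ is non-empty on a spherical spacetime. Let $C\subset B$
be balls in a Cauchy surface of $M$, let $V$ be a ball in a Cauchy surface of
$M'$, and let $U\Subset V$ be connected and open. For $\omega\in S_M$ and
$\omega'\in S_{M'}$ there is a normal, unital, injective $^*$-homomorphism
\[
j:\R_\omega(B)\to\R_{\omega'}(V)\quad\text{with}\quad
j(\R_\omega(C))\supset\R_{\omega'}(U).
\]
\end{proposition}
\begin{proof*}
We first reduce to spherical spacetimes. Choose oriented coordinates in which
$B=B_1$, and Gaussian normal coordinates on $(-\epsilon,\epsilon)\times B_3$, in
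which the metric is $dt^2-h_t$. Using a cut-off function choose metrics
$\hat h_t$ on $\mathbb{S}^n$ which equal $h_t$ on $B_2$, and let $\hat M$ be
$(-\epsilon,\epsilon)\times\mathbb{S}^n$ with the metric $dt^2-\hat h_t$.
Consider the lenses $G_r:=\{|t|<\kappa(r-|x|)\}$, $r=1,2$. For small $\kappa$
the function $\kappa(r-|x|)-|t|$ increases along any causal curve in $G_r$ as it
approaches $t=0$. An inextendible causal curve through a point of $G_r$
therefore stays in $G_r$ between that point and its unique intersection with the
Cauchy surface. Thus $G_r$ is a cc-region with Cauchy surface $B_r$ in both $M$
and $\hat M$. As $G_1$ is bounded in $G_2$, lemma \ref{normal} identifies
$\R_\omega(B)$ and its local subalgebras with those of any state in
$S_{\hat M}$. We treat $M'$ and $V$ in the same way.

Now let $M$ and $M'$ be spherical. There is an orientation preserving
diffeomorphism $f$ between the Cauchy surfaces with $U\Subset f(C)$ and
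$f(B)\Subset V$. To construct it, write $V=B_1$ in a chart, map $B$ onto $V$, and
move a point of the image of $C$ to $0$ by a diffeomorphism supported in $V$.
For small $\delta$ the image of $C$ contains $B_\delta$ and
$U\Subset B_{1-2\delta}$. Then apply a radial diffeomorphism taking $B_\delta$ to
$B_{1-2\delta}$ and $B_1$ to $B_{1-\delta}$.

Proposition \ref{deform} gives $\alpha_\tau$ with
$\A(U)\subset\alpha_\tau(\A(C))$ and $\alpha_\tau(\A(B))\subset\A(V)$. The states
$\omega$ and $\alpha_\tau^*\omega'$ are quasi-equivalent on $\A_M$, so
$\alpha_\tau$ extends to the von Neumann algebras. We take $j$ to be the
restriction of this extension.
\end{proof*}

Duality on a spherical spacetime makes localised deformations inner. This is a
local statement, so it carries over to Minkowski spacetime. Fix a unit vector
$e\in\mathbb{R}^n$ and let $\alpha_e$ be the automorphism of $\A_{M_0}$ induced
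by the translation over $e$.

\begin{proposition}\label{unitaries}
Suppose that a state $\omega_1\in S_{M_1}$ on a spherical spacetime is Haag dual
for a ball $B$, and let $\omega_0\in S_{M_0}$. For each $R\ge1$ there are
unitaries $u,v\in\N_{R+5}$ such that
\[
u\N_Ru^*\subset\N_1,\qquad
v\,\pi_{\omega_0}(A)\,v^*=\pi_{\omega_0}(\alpha_e(A)),\quad A\in\A(B_R).
\]
\end{proposition}
\begin{proof*}
Let $M_h$ be the ultrastatic spacetime over $(\mathbb{S}^n,h)$, where $h$ is
Euclidean on $B_{R+6}$. The double cone $D(B_{R+6})$ is a cc-region of both
$M_h$ and $M_0$. By lemma \ref{normal} it suffices to find the unitaries in the
von Neumann algebra of $B_{R+5}$ for one state in $S_{M_h}$.

Choose a diffeomorphism of $\mathbb{S}^n$, supported in $B_{R+2}$, which maps
$\overline{B_R}$ into $B_1$ (for $u$) or equals $x\mapsto x+e$ near
$\overline{B_R}$ (for $v$). Proposition \ref{deform} gives an automorphism
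$\beta$ of $\A_{M_h}$ which preserves $S_{M_h}$ and is the identity on
$\A(B_{R+3}^c)$. In the first case it maps $\A(B_R)$ into $\A(B_1)$. In the
second it acts on $\A(B_R)$ as the translation.

Next apply proposition \ref{deform} to a diffeomorphism which maps $B_{R+4}$ onto
$B$. We obtain $\alpha:\A_{M_h}\to\A_{M_1}$ such that the GNS-representation
$\pi:=\pi_{\omega_1}\circ\alpha$ of $\alpha^*\omega_1\in S_{M_h}$ satisfies
\[
\R_{\omega_1}(B^c)\subset\pi(\A(B_{R+3}^c))'',\qquad
\R_{\omega_1}(B)\subset\pi(\A(B_{R+5}))''.
\]
Because $\pi\circ\beta$ is quasi-equivalent to $\pi$, $\beta$ extends to an
automorphism of $\M:=\pi(\A_{M_h})''$. It fixes $\R_{\omega_1}(B^c)$ pointwise.
Duality gives
\[
\M'\subset\R_{\omega_1}(B)'=\R_{\omega_1}(B^c)\subset\M.
\]
So $\M'$ is the centre of $\M$, the algebra $\M$ is of type I, and $\beta$ fixes
its centre pointwise. Such an automorphism is inner (\cite{KR}, section 9.3). An
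implementing unitary commutes with $\R_{\omega_1}(B^c)$, so it lies in
$\R_{\omega_1}(B)\subset\pi(\A(B_{R+5}))''$.
\end{proof*}

\section{A zero-one law in Minkowski spacetime}\label{zeroone}

In this section $\omega_0$ is a Haag dual vacuum for which the unitaries of
proposition \ref{unitaries} exist. We use no other information about curved
spacetimes. We write $\Hi$ and $\Omega$ for the GNS-space and vector,
$\omega:=\langle\Omega,\cdot\,\Omega\rangle$ on $\mathcal{B}(\Hi)$ and
$T_x:=\mathrm{Ad}\,\U(0,x)$. By causality and the Reeh-Schlieder property,
$\Omega$ is cyclic and separating for each $\N_r$.

We need three lemmas. The first is a cluster estimate in the tradition of
\cite{AHR,Buchholz2}. Its constant depends only on the volume of the set of
translations under which an operator fails to commute with itself. It is
therefore uniform for operators localised in two double cones at any distance.

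\begin{lemma}\label{cluster}
Let $X\in\mathcal{B}(\Hi)$ be self-adjoint with $\|X\|\le1$. Let
$K=-K\subset\mathbb{R}^n$ be compact, with volume $|K|$, and suppose that $X$
commutes with $\U(t,x)X\U(t,x)^*$ whenever $|t|\le1$ and $x\notin K$. Put
$\xi:=(X-\omega(X))\Omega$. Then $\U(0,x)\xi\to0$ weakly as $|x|\to\infty$, and
\[
\Big\|\frac{1}{|B_\rho|}\int_{B_\rho}\U(0,x)\xi\,dx\Big\|^2
\le c_n|K|\,\rho^{1-n},\qquad\rho\ge1,
\]
where $c_n$ depends only on $n$.
\end{lemma}
\begin{proof*}
Let $\mu$ be the spectral measure of $\xi$ for the energy and momentum
$(p_0,p)$. It has mass at most $1$ and is supported in $p_0\ge|p|$. It has no
atom at the origin, because $\xi\perp\Omega$. Taking the vacuum expectation value
of the commutator at $(t,x)$ and at $(t,-x)$ we find
\begin{equation}\label{sine}
\int\sin(p_0t)\cos(p\cdot x)\,d\mu=0,\qquad|t|\le1,\ x\notin K.
\end{equation}
For $s\ge0$ define
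\[
g(s):=\int_0^1\frac{1-t}{t}\sin(st)\,dt=\int_0^s\frac{1-\cos y}{y^2}\,dy.
\]
This function is increasing, and $c\,s/(1+s)\le g(s)\le\pi/2$ for some $c>0$. If
the first integral is restricted to $[\epsilon,1]$ it remains bounded uniformly
in $\epsilon$ and $s$. By (\ref{sine}) and dominated convergence,
\[
G(x):=\int g(p_0)\cos(p\cdot x)\,d\mu
\]
therefore vanishes outside $K$. Hence $\|G\|_{L^1}\le\frac{\pi}{2}|K|$.

Let $\nu$ be the image of $g(p_0)\mu$ under $(p_0,p)\mapsto p$. The function $G$
is the Fourier transform of the even part of $\nu$. As $\nu$ is positive, it has
a density bounded by a constant times $|K|$. Now $g(p_0)>0$ and $g(p_0)\ge g(|p|)$
hold $\mu$-almost everywhere. So the image of $\mu$ itself is absolutely
continuous, with density at most $c'|K|(1+|p|^{-1})$, where $c'$ depends only on
$n$.

The weak convergence follows from the Riemann-Lebesgue lemma. If $\phi$ denotes
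the Fourier transform of the uniform probability measure on $B_1$, the squared
norm in the statement is at most
\[
c'|K|\int|\phi(\rho p)|^2(1+|p|^{-1})\,dp
\le c'|K|\,\rho^{1-n}\int|\phi(q)|^2(1+|q|^{-1})\,dq.
\]
The last integral is finite, because $\phi\in L^2\cap L^\infty$ and $n\ge2$.
\end{proof*}

The first two items of the next lemma are due to Borchers \cite{Borchers}.

\begin{lemma}\label{borchers}
\begin{enumerate}
\item Let $E,F$ be projections with $EF=0$, such that $F$ commutes with
$\U(t,0)E\U(t,0)^*$ for all small $|t|$. Then $E\Omega=0$ or $F\Omega=0$. The
same holds on $\Hi\otimes\Hi$ with $\U\otimes\U$ and $\Omega\otimes\Omega$.
\item Each non-zero projection in $\N_1$ equals $ww^*$ for an isometry
$w\in\N_2$.
\item The convex combinations of the states $\omega(w^*\cdot w)|_{\N_1}$, with
isometries $w\in\N_2$, are norm dense in the normal states of $\N_1$.
\end{enumerate}
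\end{lemma}
\begin{proof*}
Theorem III.1 of \cite{Borchers} states that, for a unitary group with a positive
generator, the assumptions of the first item imply $F\U(t,0)E=0$ for all $t$. The
time average of $\U(t,0)$ is the projection onto $\mathbb{C}\Omega$, which gives
the claim. The tensor square is treated identically.

For $0\ne E\in\N_1$ let $F\in\N_2'$ be the projection onto $(\N_2E\Omega)^\perp$,
so that $FE\Omega=0$. The algebra of a round ball in
$B_2\setminus\overline{B_1}$ commutes with $E$ and $F$ and has $\Omega$ as a
cyclic vector, so $FE=0$. Small time translates of $E$ lie in $\N_2$ and
$E\Omega\neq0$. The first item gives $F\Omega=0$, whence $F=0$. Thus $E\Omega$
and $\Omega$ are both cyclic for $\N_2$. Their support projections in $\N_2$,
which are $E$ and $I$, are then equivalent (\cite{KR}, theorem 7.2.12).

Let $X\in\N_1$ be self-adjoint. Applying the second item to its spectral
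projections shows that $\sup_w\omega(w^*Xw)$ is the maximum of the spectrum of
$X$. Hence no such $X$ separates a normal state from the convex set in the third
item, and the Hahn-Banach theorem completes the proof.
\end{proof*}

We now put the vacuum correlations at different distances on one algebra. Let
$\C_r:=\N_r\otimes_{\max}\N_r$ be the maximal $C^*$-tensor product and let
$\|\cdot\|_r$ be the norm of its dual. For $\ell>2r$ we have a representation and
a state
\[
\pi_\ell(A_1\otimes A_2):=A_1T_{\ell e}(A_2),\qquad
\varphi_\ell:=\omega\circ\pi_\ell .
\]
These are compatible with the canonical maps $\C_r\to\C_R$ for $r\le R<\ell/2$.

The third lemma is the only place where duality in Minkowski spacetime is used.
It says that a local operation which hardly changes the state of a double cone
also hardly changes its correlations with a distant one.

\begin{lemma}\label{tail}
Let $\Gamma(A)=\sum_ik_i^*Ak_i$, with finitely many $k_i\in\N_L$ such that
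$\sum_ik_i^*k_i=I$. Then for each $r$
\[
\limsup_{\ell\to\infty}\|\varphi_\ell\circ(\Gamma\otimes\id)-\varphi_\ell\|_r
\le\|(\omega\circ\Gamma-\omega)|_{\N_r}\|,
\]
and the same holds with $\id\otimes\Gamma$.
\end{lemma}
\begin{proof*}
If $O\subset D(B_r)^\perp$ is a bounded cc-region, its algebra lies in
$\N_r'\cap\N_s$ for large $s$. It therefore commutes with the intersection of the
decreasing family $\N_r\vee\N_s'$, and Haag duality gives
\[
\bigcap_{s}(\N_r\vee\N_s')=\N_r.
\]
The functional $\chi:=\omega\circ\Gamma-\omega$ is normal on $\mathcal{B}(\Hi)$.
For each $s$ choose an element of the unit ball of $\N_r\vee\N_s'$ at which
$\chi$ attains the norm of its restriction. Any weak limit point as $s\to\infty$
lies in the unit ball of $\N_r$. It follows that $\|\chi|_{\N_r\vee\N_s'}\|$
decreases to $\|\chi|_{\N_r}\|$.

For large $\ell$ the $k_i$ commute with $T_{\ell e}(\N_r)$, so
$\varphi_\ell\circ(\Gamma\otimes\id)-\varphi_\ell=\chi\circ\pi_\ell$. Since
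$\pi_\ell(\C_r)\subset\N_r\vee\N_{\ell-r}'$, the first claim follows. For the
second we use $\varphi_\ell(A_1\otimes A_2)=\omega(T_{-\ell e}(A_1)A_2)$.
\end{proof*}

\begin{proposition}[Zero-one law]\label{gap}
For each $a\in(0,1)$ there is an $\ell_0$ such that for all $\ell,\ell'\ge\ell_0$
\[
\|\varphi_\ell-\varphi_{\ell'}\|_2\le a\qquad\text{or}\qquad
\|\varphi_\ell-\varphi_{\ell'}\|_2\ge2-a.
\]
\end{proposition}
\begin{proof*}
Put $\delta:=a/5$ and $\eta:=a^2\delta/64$. Choose $\rho\ge1$ with
$3c_n|B_5|\rho^{1-n}<\eta$ and set $R:=2+\rho$. Note that $R$ does not depend on
$\ell$ or $\ell'$.

\emph{Amplification.} We claim that for $\ell,\ell'>2R$
\begin{equation}\label{amplify}
\|\varphi_\ell-\varphi_{\ell'}\|_2>a\quad\Longrightarrow\quad
\|\varphi_\ell-\varphi_{\ell'}\|_R\ge2-\delta.
\end{equation}
Choose a self-adjoint $X$ in the algebraic tensor product of $\N_2$ with itself,
of norm at most $1$ in $\C_2$, such that $m:=\varphi_\ell(X)$ and
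$m':=\varphi_{\ell'}(X)$ satisfy $m-m'>a$. By causality, lemma \ref{cluster}
applies to $\pi_\ell(X)$, with $K$ the union of the closed balls of radius $5$
around $0$ and $\pm\ell e$. Here $|K|\le3|B_5|$, and similarly for $\ell'$.

For $x\in B_\rho$ the element $X_x:=(T_x\otimes T_x)(X)$ lies in $\C_R$, and
$\pi_\ell(X_x)\Omega=\U(0,x)\pi_\ell(X)\Omega$. Approximate the integral in lemma
\ref{cluster} by a Riemann sum, simultaneously for $\ell$ and $\ell'$. This gives
a finite convex combination $Y\in\C_R$ of the $X_x$ with
\[
\varphi_\ell((Y-m)^2)<\eta,\qquad\varphi_{\ell'}((Y-m')^2)<\eta.
\]
Let $g:\mathbb{R}\to[-1,1]$ be continuous, equal to $1$ within distance $a/4$ of
$m$ and to $-1$ within distance $a/4$ of $m'$. Chebyshev's inequality gives
\[
\varphi_\ell(g(Y))\ge1-32\eta/a^2,\qquad
\varphi_{\ell'}(g(Y))\le-1+32\eta/a^2,
\]
which proves (\ref{amplify}).

\emph{Compression.} We claim that for all sufficiently large $\ell,\ell'$
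\begin{equation}\label{compress}
\|\varphi_\ell-\varphi_{\ell'}\|_R\le\|\varphi_\ell-\varphi_{\ell'}\|_2+4\delta.
\end{equation}
Let $u\in\N_{R+5}$ be a unitary with $u\N_Ru^*\subset\N_1$. By lemma
\ref{borchers} there are finitely many isometries $w_i\in\N_2$ and convex weights
$\lambda_i$ such that $\sum_i\lambda_i\omega(w_i^*\cdot w_i)$ and
$\omega(u^*\cdot u)$ have distance less than $\delta$ on $\N_1$. Define
\[
\Gamma(A):=\sum_i\lambda_i\,w_i^*uAu^*w_i.
\]
This map has the form required in lemma \ref{tail}, with
$k_i=\lambda_i^{1/2}u^*w_i$. It sends $\N_R$ into $\N_2\subset\N_R$, and
$\|(\omega\circ\Gamma-\omega)|_{\N_R}\|<\delta$.

Tensor products of unital completely positive maps are contractions for the
maximal norm. Writing $\Gamma\otimes\Gamma=(\Gamma\otimes\id)(\id\otimes\Gamma)$
and using lemma \ref{tail} twice, we get
\[
\|\varphi_\ell\circ(\Gamma\otimes\Gamma)-\varphi_\ell\|_R\le2\delta
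\]
for all large $\ell$. On the other hand $\Gamma\otimes\Gamma$ is a contraction
from $\C_R$ to $\C_2$, so
\[
\|(\varphi_\ell-\varphi_{\ell'})\circ(\Gamma\otimes\Gamma)\|_R
\le\|\varphi_\ell-\varphi_{\ell'}\|_2.
\]
This proves (\ref{compress}). By (\ref{amplify}) and (\ref{compress}), a distance
$\|\varphi_\ell-\varphi_{\ell'}\|_2$ which exceeds $a$ is at least
$2-5\delta=2-a$.
\end{proof*}

\begin{theorem}\label{independence}
Let $\omega_0$ be a Haag dual vacuum for which the unitaries of proposition
\ref{unitaries} exist. Then $\|\varphi_\ell-\omega\otimes\omega\|_2\to0$ as
$\ell\to\infty$. For large $\ell$ the map
$A_1\otimes A_2\mapsto A_1T_{\ell e}(A_2)$ extends to an isomorphism of von
Neumann algebras
\[
\N_1\vn\N_1\to\N_1\vee T_{\ell e}(\N_1).
\]
\end{theorem}
\begin{proof*}
Let $v$ be a local unitary which implements $T_e$ on $\N_2$ and put
$\Gamma:=\mathrm{Ad}\,v$. Then $\omega\circ\Gamma=\omega$ on $\N_2$ and
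$\varphi_\ell\circ(\id\otimes\Gamma)=\varphi_{\ell+1}$ on $\C_2$. Lemma
\ref{tail} shows that $\|\varphi_{\ell+1}-\varphi_\ell\|_2\to0$.

Given $a\in(0,\frac12)$, choose $\ell_0$ as in proposition \ref{gap}, and so
large that $\|\varphi_{\ell+1}-\varphi_\ell\|_2\le a$ for $\ell\ge\ell_0$. For
such $\ell$ we have $\|\varphi_{\ell+k}-\varphi_\ell\|_2\le a$ for all
$k\in\mathbb{N}$. Indeed, if this holds for $k$, then the distance for $k+1$ is
at most $2a<2-a$, so by the zero-one law it is at most $a$. By lemma
\ref{cluster}, $\varphi_{\ell+k}\to\omega\otimes\omega$ on elementary tensors as
$k\to\infty$, and hence in the weak$^*$ topology. Therefore
$\|\varphi_\ell-\omega\otimes\omega\|_2\le a$, which proves the first statement.

Vector states of disjoint representations have distance $2$. For
$\ell\ge\ell_0$ the representation $\pi_\ell$ of $\C_2$ is thus not disjoint from
the product representation $\pi_\otimes$ on $\Hi\otimes\Hi$. Choose a non-zero
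partial isometry $W:\Hi\to\Hi\otimes\Hi$ which intertwines them, and set
\[
P:=W^*W\in\pi_\ell(\C_2)',\qquad Q:=WW^*\in\pi_\otimes(\C_2)'.
\]
Let $\M:=\N_1\vee T_{\ell e}(\N_1)$. The kernel of the normal homomorphism
$X\mapsto XP$ on $\M$ is $\M E$ for a projection $E\in\M$ with $EP=0$. Small time
translates of $E$ lie in $\pi_\ell(\C_2)''$ and so commute with $P$. We have
$P\Omega\ne0$, because $\Omega$ is cyclic for $\pi_\ell(\C_2)$. Lemma
\ref{borchers} gives $E\Omega=0$, and hence $E=0$, because
$\M\subset\N_{\ell+1}$. The same argument on $\Hi\otimes\Hi$ shows that
$X\mapsto XQ$ is injective on $\N_1\vn\N_1$. Using $W$ in the middle we obtain the
required isomorphism
\[
\N_1\vn\N_1\simeq(\N_1\vn\N_1)Q\simeq\M P\simeq\M.
\]
\end{proof*}

\section{The split property in curved spacetime}\label{split}

It remains to pass from two distant double cones to nested diamonds. Call an
inclusion $\N\subset\M$ of von Neumann algebras \emph{quasi-split} if
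$A\otimes A'\mapsto AA'$ extends to an isomorphism $\N\vn\M'\to\N\vee\M'$. This
property survives when $\N$ is made smaller or $\M$ larger. The following facts
are standard (cf. \cite{DAL,DL}).

\begin{lemma}\label{quasisplit}
Whether $\N\subset\M$ is quasi-split does not depend on the faithful normal
representation of $\M$. If it is quasi-split, and some vector $\Omega$ is cyclic
and separating for $\N$, $\M'$ and $\N\vee\M'$, then there is a type I factor
between $\N$ and $\M$.
\end{lemma}
\begin{proof*}
Two faithful normal representations are related by an amplification, a faithful
restriction to the range of a projection $P$ in the commutant, and a unitary.
An amplification replaces $\M'$ by $\M'\vn\mathcal{B}(\mathcal{K})$, and we tensor
the given isomorphism with the identity. For the restriction we cut the
isomorphism down by $I\otimes P\mapsto P$.

Under the second assumption $\N\vn\M'$ and $\N\vee\M'$ have the cyclic and
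separating vectors $\Omega\otimes\Omega$ and $\Omega$. The isomorphism is then
implemented by a unitary $W$ (\cite{KR}, theorem 7.2.9). The type I factor
$W(\mathcal{B}(\Hi)\otimes I)W^*$ contains $\N$ and commutes with $\M'$.
\end{proof*}

\begin{theorem}\label{main}
Let $\mathbf{A}$ be a causal locally covariant quantum field theory in dimension
$d\ge3$, with a locally quasi-equivalent state space $\mathbf{S}$, satisfying the
time-slice axiom. Suppose that $\mathbf{S}$ contains
\begin{enumerate}
\item a Haag dual vacuum $\omega_0$ on Minkowski spacetime, and
\item a state $\omega_1$ on some spherical spacetime $M_1$ which is Haag dual for
some ball $B$, for example a de Sitter vacuum.
\end{enumerate}
Then for every spacetime $M$, every state $\omega\in S_M$ has the split property.
\end{theorem}
\begin{proof*}
By proposition \ref{unitaries} we may apply theorem \ref{independence}. Fix
$\ell>2$ such that the algebras of $B_1$ and $B_1+\ell e$ generate their von
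Neumann tensor product. Let $M_h$ be the ultrastatic spacetime over
$(\mathbb{S}^n,h)$, with $h$ Euclidean on $B_{\ell+3}$. By lemma \ref{normal} the
same statement holds in $M_h$ for every state in $S_{M_h}$.

Choose an orientation preserving diffeomorphism $f$, from $\mathbb{S}^n$ to the
Cauchy surface containing $B$, which maps $B_{1/2}+\ell e$ onto the ball $B^c$.
Then $C:=f(B_{1/2})$ is a ball in $B$, and
\[
C\Subset f(B_1),\qquad B^c\Subset f(B_1+\ell e).
\]
Let $\alpha_\tau$ be as in proposition \ref{deform}, with $\tau$ small. In the
representation $\pi_{\omega_1}\circ\alpha_\tau$ the von Neumann algebras of $B_1$
and $B_1+\ell e$ contain $\R_{\omega_1}(C)$ and
$\R_{\omega_1}(B^c)=\R_{\omega_1}(B)'$ respectively. Hence
$\R_{\omega_1}(C)\subset\R_{\omega_1}(B)$ is quasi-split.

Proposition \ref{transport} provides an embedding $j$ with
\[
\N_1\subset j(\R_{\omega_1}(C))\subset j(\R_{\omega_1}(B))\subset\N_2,
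\]
so $\N_1\subset\N_2$ is quasi-split by lemma \ref{quasisplit}. The vacuum vector
is cyclic and separating for $\N_1$ and $\N_2'$. It is also separating for
$\N_1\vee\N_2'$, whose commutant contains the algebra of a round ball in
$B_2\setminus\overline{B_1}$. The same lemma gives a type I factor $\F$ with
$\N_1\subset\F\subset\N_2$.

Finally, let $V$ be a ball in a Cauchy surface of $M$ and let $U\Subset V$ be
connected and open. Proposition \ref{transport} gives an embedding
$j':\N_2\to\R_\omega(V)$ with $j'(\N_1)\supset\R_\omega(U)$. Then $j'(\F)$ is a
type I factor between $\R_\omega(U)$ and $\R_\omega(V)$.
\end{proof*}

This gives information on the structure of the local algebras. Since we have not
assumed additivity, we introduce the inner and outer regularisations
\[
\R^-_\omega(V):=\bigvee_{U\Subset V}\R_\omega(U),\qquad
\R^+_\omega(V):=\bigcap_{V\Subset U}\R_\omega(U),
\]
where $U$ runs over the balls in the Cauchy surface containing $V$.

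\begin{corollary}\label{hyperfinite}
Under the assumptions of theorem \ref{main}, let $\omega\in S_M$ and let $V$ be
a ball in a Cauchy surface $\Sigma$ of $M$.
\begin{enumerate}
\item The algebras $\R^\pm_\omega(V)$ are hyperfinite and have separable
preduals. In particular this holds for $\R_\omega(V)$ if the theory is additive
in the sense that $\R_\omega(V)=\R^-_\omega(V)$.
\item If $V'\subset\Sigma$ is connected and open and
$\overline V\cap\overline{V'}=\emptyset$, then
$\R_\omega(V)\vee\R_\omega(V')$ is canonically isomorphic to
$\R_\omega(V)\vn\R_\omega(V')$.
\end{enumerate}
\end{corollary}
\begin{proof*}
Let $V_s$ be the image of $B_s$ under the embedding which defines $V$. For $s<s'$
there is a type I factor between $\R_\omega(V_s)$ and $\R_\omega(V_{s'})$. Thus
$\R^-_\omega(V)$ is generated by an increasing sequence of type I factors, and
$\R^+_\omega(V)$ is the intersection of a decreasing one. Both are therefore
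injective. The factor $\F$ in the proof of theorem \ref{main} has a separating
vector, so its predual is separable. By proposition \ref{transport},
$\R_\omega(V_2)$ embeds normally in $\N_1\subset\F$, so the algebras
$\R^\pm_\omega(V)$ have separable preduals too. Injectivity then implies
hyperfiniteness (see \cite{Takesaki}, chapters XV and XVI).

For the second item choose $s>1$ with $V_s\cap V'=\emptyset$. A type I factor
between $\R_\omega(V)$ and $\R_\omega(V_s)$ commutes with $\R_\omega(V')$.
\end{proof*}
Whenever $\R^\pm_\omega(V)$ is a factor of type III$_1$, it is consequently the
unique hyperfinite one (\cite{Haagerup}). Our argument does not decide the type
or the centre. For the type one may add a scaling assumption, as in
\cite{Fredenhagen,BDF,Fewster}.

\section{The free scalar field}\label{free}

Consider the Weyl algebra of the Klein-Gordon field of mass $m>0$ in four
dimensions, with the states that are locally normal with respect to quasi-free
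Hadamard states. This theory has the properties of definition \ref{axioms} (see
\cite{BFV}, sections 2 and 3, and \cite{Verch2}, theorem 3.6). Its Minkowski
vacuum is a Haag dual vacuum, with duality proved in \cite{Araki}. The ground
state on the Einstein static universe is a pure quasi-free Hadamard state and is
Haag dual for a hemisphere (\cite{Verch1,Verch2}). The assumptions of theorem
\ref{main} are therefore met in the standard example, for which the conclusion
was already known (\cite{Verch1,Verch2}).

Now take countably many copies of this field, all of the same mass, and admit
all algebraic states. Causality and the time-slice axiom still hold. The infinite
tensor powers of the two states above still satisfy definition \ref{dual},
because cyclicity and commutants can be computed factor by factor. However, the
vacuum does not have the split property. If it did, its unbroken internal
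symmetries would form a compact group in the strong topology (\cite{DL}), whereas
permutations of the copies move a one-particle vector through an infinite
orthonormal set. Local quasi-equivalence thus cannot be omitted from theorem
\ref{main}.

\section{Conclusions}\label{conclusions}

Local quasi-equivalence is usually regarded as a technical assumption. Combined
with the time-slice axiom it requires the theory to withstand every spacetime
deformation without leaving its local folium. We have shown that, given duality
in Minkowski spacetime and in one closed universe, this qualitative requirement
limits the local degrees of freedom enough to force the split property in all
spacetimes. The closed universe supplies local unitaries, and the zero-one law
turns these into statistical independence. The second step runs opposite to the
quantum Noether theorem of \cite{BDL}, which obtains local implementers from the
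split property.

We have not shown that the two duality assumptions are necessary. Duality in
Minkowski spacetime enters only through lemma \ref{tail}, and it would be
desirable to cover vacua with spontaneously broken symmetries, where it can
fail. We also do not know whether the state on a spherical spacetime can be
dispensed with.

\end{document}
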